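\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\cosech}{cosech}

\title{Superintegrable Potentials in Darboux Spaces:\\ a Uniform Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Kress, Miller and Winternitz determined the potentials on the four
Darboux spaces that admit two quadratic integrals of motion besides the
Hamiltonian. They found that each arises from the complex plane or the complex
2-sphere by coupling constant metamorphosis. We give a short proof of both
statements that treats the four spaces together and can be checked by hand.
Either the determining equations separate at once, or a linear combination of
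them is an ordinary differential equation of first order. The two alternatives
give two closed formulae, which contain all the potentials. The equivalence
with constant curvature is proved independently of the classification.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The articles \cite{KKW,KKMW} classify the superintegrable systems on the four
Darboux spaces. These are the surfaces of revolution of nonconstant curvature
whose geodesic flow has additional quadratic integrals, and they were found by
Koenigs \cite{Koenigs}. As in those articles, we call a Hamiltonian
$H=\sum g^{ij}p_ip_j+V$ on a surface \emph{superintegrable} if there are two
functions of the form
\begin{equation}
\label{Lgen}
L=\sum_{i,j=1}^2a^{ij}p_ip_j+W,\qquad \{H,L\}=0,
\end{equation}
that together with $H$ are functionally independent. All statements are local.
Functions are complex analytic, and we stay away from the zeros of
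denominators. The classification argument applies equally to smooth potentials
in real coordinates.

In the coordinates of \cite{KKW,KKMW}, each Darboux space has the metric
$\lambda(u)(du^2+dv^2)$, where
\begin{equation}
\label{normal}
\lambda=\frac{4F}{f^2},\qquad f=F'(u),\qquad
f^2=Q(F)=\kappa F^2+2\epsilon F+\delta,\qquad \delta\neq0 .
\end{equation}
The data are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\lambda$ & $F$ & $Q(F)$ & $\kappa$\\
\hline\hline
$D_1$ & $4u$ & $u$ & $1$ & $0$\\
$D_2$ & $(u^2+1)/u^2$ & $u^2+1$ & $4(F-1)$ & $0$\\
$D_3$ & $4(e^u+1)e^{-2u}$ & $e^u+1$ & $(F-1)^2$ & $1$\\
$D_4$ & $-(2\cos2u+a)/\sin^22u$ & $-\frac14(2\cos2u+a)$
      & $1-(2F+\frac a2)^2$ & $-4$\\
\hline
\end{tabular}
\end{center}
For $D_4$ the condition $\delta\ne0$ means $a\neq\pm2$; the two excluded
values give constant curvature. We write the Hamiltonian as
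\begin{equation}
\label{Ham}
H=H_0+V=\frac{p_u^2+p_v^2+U}{\lambda},\qquad U=\lambda V .
\end{equation}
The problem is to find every $U$ for which $H$ is superintegrable, and to
relate the resulting systems to spaces of constant curvature.

\begin{theorem}
{\rm(a)} The Hamiltonian \eqref{Ham} on a Darboux space is superintegrable if
and only if $U$ has one of the following forms, where $a_0,a_1,b_0,b_1,c$ are
constants.
\begin{itemize}
\item[{\bf[I]}]
$\displaystyle U=\frac{cF^2+a_1F+a_0}{f^2}+\frac{cG^2+b_1G+b_0}{h^2}$,

where $h(v)\not\equiv0$ satisfies $h''=-\kappa h$, and $G'(v)=h$.
\item[{\bf[II]}]
$\displaystyle U=\frac1{f^2}\left(a_1F+a_0+\frac{gk'}{\sqrt{F-k}}
      +2g'\sqrt{F-k}\right)$,

where $k(v)$ and $g(v)$ satisfy $k''=-\frac12Q'(k)$, $k'^2=-Q(k)$ and
$g''=-\frac14\kappa g$.
\end{itemize}
Up to the isometries $v\mapsto\pm v+v_0$, these are the thirteen families of
Table~\ref{tab}.

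{\rm(b)} Each of these systems is obtained by coupling constant metamorphosis
from a superintegrable system on the complex Euclidean plane (for $D_1$, $D_2$,
$D_3$) or on the complex 2-sphere (for $D_2$, $D_4$).
\end{theorem}

This is the main result of \cite{KKMW}, together with the case $D_1$ begun in
\cite{KKW}. There the spaces and their separable coordinate systems are
examined one at a time. Part (b) is then obtained by comparing the outcome with
the computer-assisted constant curvature classification \cite{KKPM}. Later
proofs go through a structure theory for arbitrary surfaces. Kalnins, Kress and
Miller \cite{KKM} solve the integrability conditions for nondegenerate
potentials, and one-parameter potentials require the separate analysis
\cite{KKMP}; see also \cite{KSV}. Daskaloyannis and Ypsilantis \cite{DY} first
prove that the quadratic Poisson algebra closes, then integrate six classes of
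systems, and then select the surfaces of revolution. These theories cover more
spaces than we do. For the Darboux spaces, the proof below needs no
nondegeneracy hypothesis, no quadratic algebra and no earlier list. It proceeds
as follows.
\begin{enumerate}
\item We reduce $\{H,L\}=0$ to one linear equation, which both $\lambda$ and
$U$ must satisfy. This step is classical. The equation goes back to Darboux and
Koenigs, and its double role is used in \cite{KKM,DY,KKMP}.
\item We find the quadratic integrals of the free motion. The result is due to
Koenigs. Its uniform description by a function $F$ appears in Valent
\cite{Valent}, whose $\alpha^2$ is our $F$; see also \cite{MS,Fordy}. We
include a short proof.
\item We solve the equations for $U$, distinguishing only whether or not
$p_v^2$ is the leading part of an integral. The elimination used in the second
case, and the resulting formula {\bf[II]}, appear to be new.
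\item We apply coupling constant metamorphosis \cite{HGDR,BKM} once, to all the
systems together. That the Darboux metrics themselves arise in this way was
observed in \cite{KKMW}.
\end{enumerate}
Steps 1--3 occupy Section~\ref{sec:all}. Section~\ref{sec:lists} recovers the
published lists from the two formulae, and Section~\ref{sec:CCM} contains
step~4.

\section{Darboux spaces of all four types}
\label{sec:all}

Differentiating \eqref{normal} gives $f'=\kappa F+\epsilon$ and
$f''=\kappa f$. We often use $F$ as a coordinate in place of $u$, so that
$\partial_F=f^{-1}\partial_u$, and we write $Q$ for $Q(F)=f^2$. For any
function $\phi$,
\begin{equation}
\label{ident}
f\phi_{uu}+3f'\phi_u+2f''\phi
=\partial_u\bigl(f^{-1}\partial_u(f^2\phi)\bigr)=f\,(f^2\phi)_{FF}.
\end{equation}
This identity uses only the relation $F'=f$.

\subsection{The free particle and the determining equations}

Every function of the form \eqref{Lgen} can be written uniquely, with a new
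$W$, as
\begin{equation}
\label{L}
L=S+W-ZH,\qquad S=\alpha(p_u^2-p_v^2)+2\beta p_up_v,
\end{equation}
where $\alpha,\beta,W,Z$ are functions of $u$ and $v$. In the first lemma
$\lambda$ may be any nonvanishing function.

\begin{lemma}
\label{lem:BD}
The function \eqref{L} is an integral of \eqref{Ham} if and only if
\begin{equation}
\label{CR}
\alpha_u=\beta_v,\qquad \alpha_v=-\beta_u,
\end{equation}
and $Z=w[\lambda]$, $W=w[U]$. Here $w[\phi]$ denotes a solution of
\begin{equation}
\label{w}
w_u=\alpha\phi_u+(\beta\phi)_v,\qquad w_v=(\beta\phi)_u-\alpha\phi_v .
\end{equation}
Given \eqref{CR}, such a solution exists if and only if
\begin{equation}
\label{BD}
\beta(\phi_{uu}-\phi_{vv})-2\alpha\phi_{uv}+3\beta_u\phi_u-3\beta_v\phi_v
+2\beta_{uu}\phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
For a constant $E$ put $\phi=U-E\lambda$, $w=W-EZ$ and
$P=p_u^2+p_v^2+\phi=\lambda(H-E)$. On the level $H=E$, the function
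$\lambda\{L,H\}$ equals
\[
\{S+w,P\}=2(p_uS_u+p_vS_v)+2p_u(w_u-\alpha\phi_u-\beta\phi_v)
+2p_v(w_v-\beta\phi_u+\alpha\phi_v).
\]
So $L$ is an integral exactly when, for generic $E$, this cubic in the momenta
is divisible by $P$. Its leading part is divisible by $p_u^2+p_v^2$ exactly
when \eqref{CR} holds, and the quotient is then $2(\beta_vp_u+\beta_up_v)$.
Comparing the linear terms gives \eqref{w}. Since $E$ is arbitrary, \eqref{w}
must hold for the pairs $(\lambda,Z)$ and $(U,W)$ separately. Finally,
\eqref{BD} is the condition $w_{vu}=w_{uv}$, simplified by means of \eqref{CR}.
\end{proof}

\begin{lemma}
\label{lem:free}
On a Darboux space, the solutions $(\alpha,\beta)$ of \eqref{CR} for which
$\phi=\lambda$ satisfies \eqref{BD} are
\begin{equation}
\label{N}
\beta=f\,h(v),\qquad \alpha=Fh'(v)+\gamma(v),\qquad\text{where}\quad
h''=-\kappa h,\quad \gamma'=-\epsilon h .
\end{equation}
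\end{lemma}

\begin{proof}
For $\phi=\lambda(u)$, equation \eqref{BD} reads
$2\lambda\beta_{uu}+3\lambda'\beta_u+\lambda''\beta=0$. By \eqref{ident} and
$f^2\lambda=4F$, one solution is $\beta=f$. For any solution, the Wronskian
$y=f\beta_u-f'\beta$ therefore satisfies $2\lambda y_u+3\lambda'y=0$. Hence
$y=\sigma(v)\tau$ with $\tau=(Q/F)^{3/2}$.

By \eqref{CR}, $\beta$ is harmonic, so
$y_u/f=\beta_{uu}-\kappa\beta=-(\beta_{vv}+\kappa\beta)$. Applying
$f\partial_u-f'$ gives $Qy_{FF}-\frac12Q'y_F=-(y_{vv}+\kappa y)$, that is,
\[
\sigma\cdot\frac{Q\tau_{FF}-\frac12Q'\tau_F}{\tau}=-(\sigma''+\kappa\sigma).
\]
The fraction is a rational function of $F$ with leading term
$\frac{15}4\delta F^{-2}$ at $F=0$, so it is not constant. The right side does
not depend on $F$, so $\sigma=0$. Thus $y=0$ and $\beta=fh(v)$. Equations
\eqref{CR} now give \eqref{N}. Conversely, \eqref{N} satisfies \eqref{CR} and
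the equation for $\beta$.
\end{proof}

The pairs $(h,\gamma)$ in \eqref{N} form a three-dimensional vector space
$\mathcal N$. If $G'=h$, then $w[\lambda]=\alpha\lambda+4G$ solves \eqref{w},
because $(\beta\lambda)_u=4h-f'h\lambda$. The integrals of the free motion are
therefore
\begin{equation}
\label{X}
X=2p_v(\beta p_u-\alpha p_v)-4GH_0 .
\end{equation}
In particular the element $(0,1)$ of $\mathcal N$ corresponds to $-2p_v^2$.

\subsection{Superintegrability for Darboux spaces}

Substitute \eqref{N} into \eqref{BD}, use \eqref{ident} and divide by $f$. We
find that $(h,\gamma)\in\mathcal N$ gives an integral of $H$ if and only if
\begin{equation}
\label{main}
h\bigl[(QU)_{FF}-U_{vv}\bigr]-3h'U_v-2(Fh'+\gamma)U_{Fv}=0 .
\end{equation}
By Lemma~\ref{lem:BD}, an integral with $\alpha=\beta=0$ is a linear
combination of $1$ and $H$. Hence, if $H$ is superintegrable, \eqref{main}
holds for all $(h,\gamma)$ in some two-dimensional subspace $\Pi$ of
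$\mathcal N$. There are two possibilities.

\begin{itemize}
\item[{\bf[I]}] $\Pi$ contains $(0,1)$.
\end{itemize}
The equation for $(0,1)$ is $U_{Fv}=0$, so $U=A(u)+B(v)$. A second basis
element of $\Pi$ has $h\not\equiv0$. Since $Q''=2\kappa=-2h''/h$, its equation
is
\[
(f^2A)_{FF}=\frac{hB''+3h'B'+2h''B}{h}=(h^2B)_{GG}.
\]
The last step is \eqref{ident} with $v,h,G$ in place of $u,f,F$. Both sides
must equal a constant $2c$, and two integrations give formula {\bf[I]}.

\begin{itemize}
\item[{\bf[II]}] $\Pi$ does not contain $(0,1)$.
\end{itemize}
Now $\Pi$ has a basis $(h_1,\gamma_1)$, $(h_2,\gamma_2)$ with $h_1,h_2$
linearly independent. We normalise their constant Wronskian by
$h_1h_2'-h_2h_1'=1$, and put
\[
k=h_2\gamma_1-h_1\gamma_2,\qquad r=F-k .
\]
By \eqref{N},
\begin{equation}
\label{k}
k'=h_2'\gamma_1-h_1'\gamma_2,\qquad
k''=-\kappa k-\epsilon=-\tfrac12Q'(k).
\end{equation}
Every solution of this second order equation occurs for some $\Pi$, since the
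constants of integration in $\gamma_1,\gamma_2$ add an arbitrary combination of
$h_1,h_2$ to $k$. By \eqref{k} the quantity $\Delta=k'^2+Q(k)$ is constant, and
Taylor's formula at $F=k$ gives
\begin{equation}
\label{Taylor}
Q(F)=(\Delta-k'^2)-2k''r+\kappa r^2 .
\end{equation}

Let $e_1,e_2$ be the left sides of \eqref{main} for the two basis elements. The
invertible combinations $h_2e_1-h_1e_2$ and $h_2'e_1-h_1'e_2$ give the
equivalent system
\begin{align}
2rU_{Fv}+3U_v&=0,\label{first}\\
(QU)_{FF}&=U_{vv}+2k'U_{Fv}.\label{second}
\end{align}
Equation \eqref{first} is a first order equation for $U_v$ as a function of
$F$. Its general solution is $U_v=g(v)\,r^{-3/2}$. Since $r_F=1$ and $r_v=-k'$,
equation \eqref{second} becomes
\begin{equation}
\label{third}
(QU)_{FF}=g'r^{-3/2}-\tfrac32gk'r^{-5/2}.
\end{equation}
Differentiate this with respect to $v$, using \eqref{Taylor} on the left:
\[
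g\Bigl[\tfrac{15}4(\Delta-k'^2)r^{-7/2}-\tfrac32k''r^{-5/2}
-\tfrac14\kappa r^{-3/2}\Bigr]
=g''r^{-3/2}-\tfrac32gk''r^{-5/2}-\tfrac{15}4gk'^2r^{-7/2}.
\]
The terms in $k'^2$ and $k''$ cancel, leaving
\begin{equation}
\label{key}
15\,\Delta\,g=(4g''+\kappa g)\,r^2 .
\end{equation}
Only $r$ depends on $u$, so $\Delta g=0$ and $g''=-\frac14\kappa g$.

If $g\equiv0$, then $U_v=0$ and $(QU)_{FF}=0$. Thus
\begin{equation}
\label{deg}
U=\frac{a_1F+a_0}{f^2},
\end{equation}
which is a special case of {\bf[I]}. Otherwise $\Delta=0$. Put
$m=gk'r^{-1/2}+2g'r^{1/2}$. Using $g''=-\frac14\kappa g$ and \eqref{Taylor}, we
get
\[
m_v=\tfrac12gr^{-3/2}\bigl(k'^2+2k''r-\kappa r^2\bigr)=-\tfrac12Qgr^{-3/2},
\qquad
m_{FF}=\tfrac34gk'r^{-5/2}-\tfrac12g'r^{-3/2}.
\]
So $U=-2m/Q$ satisfies both $U_v=gr^{-3/2}$ and \eqref{third}. Any other
solution with the same $g$ differs from it by a function \eqref{deg}. Absorbing
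the factor $-2$ into $g$ gives formula {\bf[II]}.

\subsection{Independence of the integrals}

The calculations above also show that each function {\bf[I]} or {\bf[II]}
satisfies \eqref{main} on a corresponding plane $\Pi$. Lemma~\ref{lem:BD} then
supplies two integrals $L_1,L_2$. To see that $H,L_1,L_2$ are functionally
independent, it suffices to check this for their leading parts $H_0,X_1,X_2$.

Use $u,v,H_0,p_v$ as coordinates near a point with $p_v=0$, $p_u\ne0$. Then
$fp_u=2\sqrt{FH_0}+O(p_v^2)$, and \eqref{X} becomes
\[
X_i=-4G_iH_0+4h_i\sqrt{FH_0}\;p_v-2(Fh_i'+\gamma_i)p_v^2+O(p_v^3).
\]
Consequently
\[
\frac{\partial(X_1,X_2)}{\partial(v,p_v)}
=16(h_1\gamma_2-h_2\gamma_1)H_0\,p_v+O(p_v^2).
\]
In case {\bf[I]}, with basis $(h,\gamma),(0,1)$, the bracket equals
$h\not\equiv0$. In case {\bf[II]} it equals $-k$, and $k\not\equiv0$ because
$k'^2=-Q(k)$ and $Q(0)\ne0$. This proves that formulae {\bf[I]} and {\bf[II]}
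give exactly the superintegrable potentials.

We can also see when there is a third integral. The functions \eqref{deg}
satisfy \eqref{main} on all of $\mathcal N$. No others do, since $U_{Fv}=0$ and
\eqref{first} together force $U_v=0$. They correspond to the degenerate
potentials $V=\text{const}/F+\text{const}$, for which $p_v$ is conserved.

\subsection{The quantum systems}

The same potentials answer the quantum problem, in which
$\hat H=\nabla^2+V$ and $\hat L=\nabla_ia^{ij}\nabla_j+W$. The third order
terms of $[\hat L,\hat H]$ vanish exactly when $a^{ij}$ is a Killing tensor.
For a Killing tensor, Carter \cite{Carter} showed that
$[\nabla_ia^{ij}\nabla_j,\nabla^2]$ is a constant multiple of
$\nabla_i(a^i{}_lR^{lj}-R^i{}_la^{lj})\nabla_j$, where $R$ is the Ricci tensor.
On a surface $R$ is proportional to the metric, so this operator is zero. What
remains is
\[
[\hat L,\hat H]=2Y^i\nabla_i+(\nabla_iY^i),\qquad
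Y^i=a^{ij}\partial_jV-g^{ij}\partial_jW .
\]
The condition $Y=0$ is also the remaining part of $\{L,H\}=0$. Hence
$[\hat L,\hat H]=0$ if and only if $\{L,H\}=0$.

\section{The potentials in spaces of types one to four}
\label{sec:lists}

It remains to list $h$ and $k$ up to $v\mapsto\pm v+v_0$, and $h$ also up to a
constant factor.

For $\kappa=0$ we have $h=1$ or $h=v$. For $\kappa\neq0$, $h$ is a combination
of two exponentials, and there are two normal forms according as both
coefficients or only one is nonzero. In this case the term in $c$ is redundant:
$f^2-\kappa F^2$ and $h^2+\kappa G^2$ are polynomials of degree at most one in
$F$ and $G$, so $F^2/f^2+G^2/h^2$ is a combination of the other four terms.

The equations for $k$ have the following solutions.
\begin{align*}
D_1:&\quad k=\pm i(v-v_0),\\
D_2:&\quad k=1-(v-v_0)^2,\\
D_3:&\quad k=1+C_1e^{iv}+C_2e^{-iv},\qquad C_1C_2=0,\\
D_4:&\quad k=\tfrac12\bigl(C_1e^{2v}+C_2e^{-2v}\bigr)-\tfrac14a,
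      \qquad 4C_1C_2=1 .
\end{align*}
For $g$ we use the basis $1,v$ on $D_1$ and $D_2$, the basis $e^{\pm iv/2}$ on
$D_3$, and the basis $\cosh v,\sinh v$ on $D_4$. Substitution into {\bf[I]} and
{\bf[II]} gives Table~\ref{tab}, which completes the proof of part (a).

\begin{table}[ht]
\caption{The superintegrable potentials $V=U/\lambda$. In each row, $U$ is an
arbitrary linear combination of $1/f^2$, $F/f^2$ and the two functions shown.
In the last row $\rho^2=\cos^2u+\sinh^2v$. The labels are those of
\cite{KKMW}.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|l|cc|c|}
\hline
Space & $h$ or $k$ & \multicolumn{2}{c|}{Further terms in $U$} & Label\\
\hline\hline
$D_1$ & $h=1$ & $u^2+v^2$ & $v$ & {\bf E3$'$}\\
 & $h=v$ & $4u^2+v^2$ & $v^{-2}$ & {\bf E2}\\
 & $k=iv$ & $(u-iv)^{-1/2}$ & $(2u-iv)(u-iv)^{-1/2}$ & {\bf E9}\\
\hline
$D_2$ & $h=1$ & $\frac14u^2+v^2$ & $v$ & {\bf[A]}\\
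 & $h=v$ & $u^2+v^2$ & $v^{-2}$ & {\bf[B]}\\
 & $k=1-v^2$ & $(u^2+v^2)^{-1/2}$ & $vu^{-2}(u^2+v^2)^{-1/2}$ & {\bf[C]}\\
\hline
$D_3$ & $k=1$ & $e^{-3u/2}\cos\frac v2$ & $e^{-3u/2}\sin\frac v2$ & {\bf[A]}\\
 & $h=\sin v$ & $\sec^2\frac v2$ & $\cosec^2\frac v2$ & {\bf[B]}\\
 & $h=e^{iv}$ & $e^{-iv}$ & $e^{-2iv}$ & {\bf[C]}\\[4pt]
 & $k=1-e^{-iv}$ & $\dfrac{e^{-u-iv/2}}{\sqrt{e^u+e^{-iv}}}$
   & $\dfrac{e^{-2u+iv/2}(e^u+2e^{-iv})}{\sqrt{e^u+e^{-iv}}}$
   & {\bf[D]}\\[10pt]
\hline
$D_4$ & $h=e^{-2v}$ & $e^{2v}$ & $e^{4v}$ & {\bf[A]}\\
 & $h=\sinh2v$ & $\sech^2v$ & $\cosech^2v$ & {\bf[B]}\\[4pt]
 & $k=\frac14(2\cosh2v-a)$ & $\dfrac{\sinh v}{\rho\cos^2u}$
   & $\dfrac{\cosh v}{\rho\sin^2u}$ & {\bf[C]}\\[10pt]
\hline
\end{tabular}
\end{center}
\end{table}

The rest of this section only checks the labels. The term $F/f^2$ adds a
constant to $V$, and this constant is omitted in \cite{KKMW}. The potentials
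\eqref{deg} are the remaining entries there: {\bf[D]} on $D_2$, {\bf[E]} on
$D_3$ and {\bf[D]} on $D_4$. The rows for $D_1$, and the rows {\bf[A]} and
{\bf[B]} for $D_2$ and $D_4$, can be compared directly in the coordinates
$u,v$. For the other rows, note that a conformal change of coordinates
multiplies $\lambda$ and $U$ by the same factor.

\subsection{Darboux spaces of type two}

For $u=\xi\eta$, $v=\frac12(\xi^2-\eta^2)$ the factor is
$\xi^2+\eta^2=2\sqrt{u^2+v^2}$. The numerators in row {\bf[C]} become the
combinations of $\xi^2+\eta^2$, $1$, $\xi^{-2}$ and $\eta^{-2}$.

\subsection{Darboux spaces of type three}

Put $z=\xi+i\eta=2e^{(-u+iv)/2}$ and $\bar z=\xi-i\eta=2e^{(-u-iv)/2}$. The
factor is $e^u$, and the denominator becomes $4+\xi^2+\eta^2$. Up to constant
multiples, the pairs in rows {\bf[A]}--{\bf[D]} become
\[
\xi,\ \eta;\qquad \frac1{\xi^2},\ \frac1{\eta^2};\qquad
\frac1{z^2},\ \frac{\bar z}{z^3};\qquad
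\frac{\bar z}{\sqrt{\bar z^2+4}},\ \frac{z(\bar z^2+2)}{\sqrt{\bar z^2+4}} .
\]
The substitution $z=2\sqrt{\mu\nu}$, $\bar z=(\mu-\nu)/\sqrt{\mu\nu}$ turns the
last two pairs into multiples of $1/(\mu\nu)$, $(\mu-\nu)/(\mu\nu)^2$ and of
$(\mu-\nu)/(\mu+\nu)$, $(\mu^2+\nu^2)/(\mu+\nu)$. Multiplying numerator and
denominator by $\frac12(\mu+\nu)$ gives the forms printed in \cite{KKMW}.

\subsection{Darboux spaces of type four}

For $e^{v\pm iu}=\tan(\varphi\mp i\omega)$ the factor is $4\rho^2$. With a
suitable sign of $\rho$,
\[
\cos2\varphi=-\frac{\sinh v}{\rho},\quad
\cosh2\omega=\frac{\cosh v}{\rho},\quad
\sin^22\varphi=\frac{\cos^2u}{\rho^2},\quad
\sinh^22\omega=\frac{\sin^2u}{\rho^2}.
\]
The numerators in row {\bf[C]} become the combinations of $\sec^2\varphi$,
$\cosec^2\varphi$, $\sech^2\omega$ and $\cosech^2\omega$, and the denominator
becomes $-(a+2)\cosech^22\omega-(a-2)\cosec^22\varphi$.

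The formula in \cite{KKMW} uses $\sec^2\varphi$, $\sech^2\omega$ and
$\cosec^2\varphi-\cosech^2\omega$. Together with the denominator these span the
whole family when $a\neq0$. When $a=0$ they span only a three-dimensional
subspace. Using $\cosec^2\varphi+\cosech^2\omega$ instead gives the whole
family for every $a$.

\section{Relationship to spaces of constant curvature}
\label{sec:CCM}

We now prove part (b), using only Lemmas~\ref{lem:BD} and~\ref{lem:free}. Let
$\lambda_0=1/f^2$. The metric $\lambda_0(du^2+dv^2)$ has Gaussian curvature
\[
ff''-f'^2=\kappa\delta-\epsilon^2 .
\]
This constant is $0$ for $D_1$ and $D_3$, and $-4$ for $D_2$ and $D_4$. So the
metric is locally that of the complex Euclidean plane in the first two cases
and, up to scale, that of the complex 2-sphere in the other two. Since
$Q\lambda_0=1$, the function $\lambda_0$ satisfies \eqref{main}, and hence
\eqref{BD}, for every element of $\mathcal N$.

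Let $H$ be superintegrable, with integrals $L_i=S_i+w_i[U]-w_i[\lambda]H$. For
a constant $E$, consider the Hamiltonian
\begin{equation}
\label{tilde}
\widetilde H=\frac{p_u^2+p_v^2+U}{\lambda_0}-E\,\frac{\lambda}{\lambda_0}
=4F(H-E)
\end{equation}
on this constant curvature space. Equation \eqref{BD} is linear in $\phi$, so
Lemma~\ref{lem:BD} applies with $\lambda_0$ and $U-E\lambda$ in place of
$\lambda$ and $U$. It shows that $\widetilde H$ has the integrals
\[
\widetilde L_i=S_i+w_i[U]-Ew_i[\lambda]-w_i[\lambda_0]\widetilde H
=L_i+\bigl(w_i[\lambda]-4Fw_i[\lambda_0]\bigr)(H-E).
\]
Choose a point of phase space where $dH,dL_1,dL_2$ are independent, and let $E$
be the value of $H$ there. At that point $d\widetilde H=4F\,dH$ and
$d\widetilde L_i\equiv dL_i$ modulo $dH$, so
$\widetilde H,\widetilde L_1,\widetilde L_2$ are independent. Their Jacobian
minors are polynomials in $E$, so $\widetilde H$ is superintegrable for all but
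finitely many $E$.

In \eqref{tilde}, $-E$ is the coupling constant of the potential
$\lambda/\lambda_0=4F$. Solving $\widetilde H=0$ for $E$ gives $H$, which is
precisely coupling constant metamorphosis. On $D_2$ the function
$1=4(F-1)/f^2$ is also of the form \eqref{deg}. It may therefore replace
$\lambda_0$ in this argument, and it gives the Euclidean plane. This proves
part (b).

\section{Conclusion}

The classification of superintegrable potentials on the Darboux spaces reduces
to the linear equation \eqref{main}, imposed on a plane in a three-dimensional
space. If the plane contains $p_v^2$, the variables separate. If it does not,
the identity \eqref{key} decides whether potentials beyond the degenerate one
exist, and it determines them. The equivalence with constant curvature holds
because $1/f^2$ solves the same equations as the Darboux metric $4F/f^2$.

The article \cite{KKMW} also records embeddings, separated solutions and the
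structure constants of the quadratic algebras. These are further computations
on the classified systems, and we have not repeated them. The integrals needed
for them follow from \eqref{L}, \eqref{w} and \eqref{N} by quadratures.

\end{document}
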